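\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Op}{\operatorname{Op}}

\begin{document}

\title[Resonances of obstacles with absorption]{On the number of resonances of an arbitrary obstacle in the presence of absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Obstacle scattering, resonances, optimal lower bound, absorbing potential, scattering determinant}


\begin{abstract}
We count the scattering resonances of a smooth sound-soft or sound-hard obstacle of arbitrary shape in $\R^3$. A disc of radius $r$ contains $O(r^3)$ of them, while the known general lower bound is of order $r^2$. We prove that the order $r^3$ is attained for every obstacle as soon as its exterior contains an absorbing potential, however weak and wherever located. The resonances obtained lie in a fixed sector about the negative imaginary axis, and their upper density is at least the Weyl density of the interior eigenfrequencies. The same holds for almost every real multiple of any nonzero nonnegative potential. The case of an identically zero potential remains open.
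\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\R^3$ be a nonempty bounded open set with $C^\infty$ boundary $\Gamma$ and exterior unit normal $\nu$, such that $\Omega=\R^3\setminus\overline D$ is connected. The obstacle $D$ may have several components, and no convexity, symmetry or dynamical condition is imposed on it. We put $\gamma u=u|_\Gamma$ in the sound-soft case and $\gamma u=\partial_\nu u|_\Gamma$ in the sound-hard case. Let $V\in L^\infty(\Omega;\C)$ be supported in a compact subset of $\Omega$. For large $\Im\lambda$, the problem
\begin{equation}\label{eq:problem}
\begin{cases}
(-\Delta+V-\lambda^2)u=f & \mbox{in }\Omega,\\
\gamma u=0 & \mbox{on }\Gamma,
\end{cases}
\end{equation}
has a unique solution $u=R_V(\lambda)f\in H^2(\Omega)$. As a map $L^2_{comp}(\overline\Omega)\to H^2_{loc}(\overline\Omega)$, the resolvent $R_V(\lambda)$ continues meromorphically to $\C$ with principal parts of finite rank (cf.\ \cite{DZ}). Its poles are the {\it resonances}. The multiplicity $m_V(\lambda_0)$ of $\lambda_0\neq0$ is the dimension of the space spanned by the ranges of the coefficients of the principal part at $\lambda_0$. Note that $R_0$ and $m_0$ refer to the obstacle alone. We write $n_V(r)$ for the number of resonances with $0<|\lambda|\le r$, counted with multiplicity, and $N_V(r)$ for the number of those which lie in the sector
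\[
\Sigma=\{\lambda;\ -5\pi/6<\arg\lambda<-\pi/6\}.
\]
A potential is called {\it absorbing} if it is not zero almost everywhere and, for some $\delta>0$,
\begin{equation}\label{eq:absorbing}
\Im V\le-\delta|V|\quad\mbox{a.e.}
\end{equation}
An example is $-i\varepsilon$ times the indicator function of a compact set of positive measure, with any $\varepsilon>0$. We show that $N_V(r)$ and $n_V(r)$ are of exact order $r^3$ for every obstacle and every absorbing potential.

The upper bound $n_0(r)\le Cr^3$ is due to Melrose \cite{Mel84}. Matching lower bounds in odd dimensions are a long-standing problem; see the survey \cite{ZwS}. For a general obstacle one has $n_0(r)\ge cr^2$, which Lax and Phillips \cite{LP} and Beale \cite{Be} obtained by counting purely imaginary resonances. Asymptotics of order $r^3$ are known for balls \cite{St06}, and there are lower bounds under trapping hypotheses \cite{SZ,St99}. Christiansen \cite{Ch06} proved that $\limsup\log n_0(r)/\log r=3$ for many star-shaped obstacles. For potentials without an obstacle, the maximal growth is generic \cite{CH,DV,Cu}, although some complex potentials have no resonances at all \cite{ChNo}. These genericity results do not decide the question for a given scatterer. In even dimensions the optimal bound holds for all obstacles \cite{Ch17a,Ch17b}. There the eigenvalues of $S(i\sigma)-1$, where $S$ is the scattering matrix, are purely imaginary, and this is used in \cite{Ch17a} to bound $|\det S(i\sigma)|$ from below. In odd dimensions these eigenvalues are real, and those close to $-1$ may make the determinant extremely small.

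We also work on the imaginary axis, as in \cite{LP,Ch17a}, and treat the eigenvalues close to $-1$ in two steps. The first and main step shows that for every obstacle there are only $o(\sigma^2)$ of them. It rests on the commutation relations satisfied by polynomials in the generators of the Euclidean group. The second step uses unique continuation to show that, once the absorber is present, each of them costs at most a factor $e^{-C\sigma}$. In this step the imaginary part of an energy identity gives a bound which is independent of the lossless part of the scatterer. This is a standard device, used for instance for lossy layers in \cite{KOVW,Liu}.

Section 2 contains the two theorems and their proofs. In Section 3 we explain what is still missing when $V=0$.

\section{Main results}

We begin by reducing the count of resonances to the study of an entire function. The singular values of a compact operator $A$ are denoted by $\mu_1(A)\ge\mu_2(A)\ge\cdots$. Constants $C,c>0$ may depend on $D$ and $V$. The following known results will be used.

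\smallskip
\noindent{\bf (A)} $R_0(\lambda)$ has no poles in $\Im\lambda\ge0$. The determinant $s(\lambda)=\det S(\lambda)$ of the scattering matrix of the obstacle is holomorphic there, and it vanishes at $-\lambda_0$ to order $m_0(\lambda_0)$ when $\Im\lambda_0<0$. On the real axis $s=e^{-2\pi i\Theta}$ with $\Theta$ smooth, real and odd \cite{DZ,PZ}. Moreover \cite{Mel88,Ch98},
\begin{equation}\label{eq:weyl}
\Theta(t)=\frac{|D|}{6\pi^2}t^3+o(t^3),\qquad t\to+\infty .
\end{equation}

\noindent{\bf (B)} Let $T(\lambda)$ be a meromorphic family of compact operators with principal parts of finite rank, such that $1+T$ is invertible somewhere. Near any $\lambda_0$ one has $1+T=U_1(\Pi_0+\sum_j(\lambda-\lambda_0)^{k_j}\Pi_j)U_2$. Here $U_1,U_2$ are holomorphic and invertible, the $\Pi_j$ are finitely many mutually disjoint projections of rank one, and $\Pi_0=1-\sum\Pi_j$. If $(1+T)A-1$ is of trace class for a fixed invertible $A$, then $\det((1+T)A)$ has order $\sum k_j$ at $\lambda_0$. This is the Gohberg--Sigal theorem \cite[Appendix C]{DZ}.

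\noindent{\bf (C)} Let $\Lambda_-:u|_\Gamma\mapsto h\partial_\nu u$ and $\Lambda_+:u|_\Gamma\mapsto-h\partial_\nu u$ be the Dirichlet-to-Neumann maps for $H^1$ solutions of $h^2\Delta u=u$ in $D$ and in $\Omega$. They are positive self-adjoint semiclassical pseudodifferential operators of order one with principal symbol $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ (the elliptic parametrix construction, see e.g.\ \cite{SV,Vo}).

\noindent{\bf (D)} Let $K_1,K_2$ be compact subsets of a connected open set $O\subset\R^n$, with $|K_2|>0$. There are $C$ and $\alpha\in(0,1)$ such that $\sup_{K_1}|w|\le C\|w\|_{L^2(K_2)}^\alpha(\sup_O|w|)^{1-\alpha}$ for all $w$ harmonic in $O$ (see \cite{Ve}).
\smallskip

Let $R_f(\lambda)$ be the free resolvent, with kernel $e^{i\lambda|x-y|}/(4\pi|x-y|)$. Then $R_f(-\lambda)=R_f(\lambda)+EE'$, where
\[
Eg(x)=\int_{\mathbb S^2}e^{i\lambda x\cdot\omega}g(\omega)\,d\omega,\qquad
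E'f(\omega)=-\frac{i\lambda}{8\pi^2}\int e^{-i\lambda y\cdot\omega}f(y)\,dy .
\]
The operator $R_f\gamma^*$ is the single layer potential in the sound-soft case and the double layer potential in the sound-hard case. Put $L=\gamma R_f\gamma^*$. For $\Im\lambda>0$ it is invertible, and
\[
R_0=R_f-R_f\gamma^*L^{-1}\gamma R_f\ \mbox{ in }\Omega,\qquad S=1+E'\gamma^*L^{-1}\gamma E .
\]
With $E_0=(1-R_f\gamma^*L^{-1}\gamma)E$ and $E_0'=E'(1-\gamma^*L^{-1}\gamma R_f)$, we have
\begin{equation}\label{eq:jump}
R_0(-\lambda)=R_0(\lambda)+E_0S^{-1}E_0',\qquad\Im\lambda>0 .
\end{equation}
Indeed, write $u=R_0(-\lambda)f=R_f(-\lambda)(f+\gamma^*\phi)$ and put $g=E'(f+\gamma^*\phi)$. The condition $\gamma u=0$ gives $\phi=-L^{-1}\gamma(R_ff+Eg)$, whence $u=R_0(\lambda)f+E_0g$ and $Sg=E_0'f$.

Fix a ball containing $\overline D$ and the support of $V$. Let $\Omega_1$ be its intersection with $\Omega$, and regard $E_0,E_0'$ as operators between $L^2(\mathbb S^2)$ and $L^2(\Omega_1)$. For $\lambda=re^{i\theta}$ with $r\ge1$ and $0<\theta<\pi$,
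\begin{equation}\label{eq:sv}
\mu_j(E_0)+\mu_j(E_0')+\mu_j(S-1)\le(\sin\theta)^{-C}e^{Cr-c\sqrt j}.
\end{equation}
This is the usual estimate behind the upper bounds \cite{Mel84,DZ}. Replacing $e^{i\lambda x\cdot\omega}$ by its Taylor polynomial of degree $k$ gives an operator of rank at most $(k+1)^2$, with an error $e^{Cr-k}$ in $C^2$ of the ball. The other factors are bounded by powers of $r/\sin\theta$, since $L^{-1}$ is computed by solving an interior and an exterior self-adjoint problem at the spectral parameter $\lambda^2$.

Finally, write $V=Ub^2$ with $b=|V|^{1/2}$ and $|U|=1$. We call $\sigma>0$ {\it admissible} if it is large and $s(i\sigma)\ne0$; the second condition excludes only a discrete set. For such $\sigma$ we set
\begin{equation}\label{eq:Y}
G_\pm=bR_0(\pm i\sigma)b,\qquad Y=(1+UG_-)(1+UG_+)^{-1}.
\end{equation}
Here $\|G_+\|\le C\sigma^{-2}\le1/2$, and $Y-1$ is of trace class by \eqref{eq:jump}.

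\begin{lem}\label{lem:reduce}
Let $\kappa=|D|/(6\pi)$. There is an entire function $F$ which vanishes at each $\lambda_0\ne0$ to order $m_V(\lambda_0)$, and which satisfies
\begin{align}
&\int_0^{2\pi}\big|\log|F(re^{i\theta})|\big|\,d\theta\le Cr^3,&& r\ge1,\label{eq:F1}\\
&\log|F(re^{i\theta})|=-\kappa r^3\sin3\theta+o(r^3),&&\theta\in(0,\pi)\mbox{ fixed},\label{eq:F2}\\
&F(-i\sigma)=F(i\sigma)\,s(i\sigma)\det Y,&&\sigma\mbox{ admissible}.\label{eq:F3}
\end{align}
\end{lem}

\begin{proof}
For $\Im\lambda\ne0$ let
\[
\Phi(\lambda)=(\lambda^2+1)^2\int_0^\infty\frac{2t\,\Theta(t)}{(t^2+1)^2}\,\frac{dt}{t^2-\lambda^2}.
\]
This function is even, and $\Phi(t+i0)-\Phi(t-i0)=2\pi i\Theta(t)$. Define $F_0(\lambda)=e^{\Phi(\lambda)}$ for $\Im\lambda>0$ and $F_0(\lambda)=e^{\Phi(\lambda)}s(-\lambda)$ for $\Im\lambda<0$. By (A) the boundary values agree, so $F_0$ is entire, and it vanishes to order $m_0$. By \eqref{eq:weyl}, dominated convergence and the identity $\int_0^\infty(t^2-\lambda^2)^{-1}dt=i\pi/(2\lambda)$, we have in the upper half-plane
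\begin{equation}\label{eq:Phi}
|\Phi(re^{i\theta})|\le Cr^3(1+|\log\sin\theta|),\qquad \Phi(\lambda)=i\kappa\lambda^3+o(r^3)\ \mbox{ on each ray}.
\end{equation}

Let $T(\lambda)=VR_0(\lambda)$ on $L^2(\Omega_1)$, so that $R_V(1+T)=R_0$. Fix $\lambda_*\in i\R_+$ such that $T_*=T(\lambda_*)$ has norm at most $1/2$. The function $w=(R_0(\lambda)-R_0(\lambda_*))f$ satisfies $\gamma w=0$ and $(-\Delta-\lambda_*^2)w=(\lambda^2-\lambda_*^2)R_0(\lambda)f$, so it lies in $H^4(\Omega_1)$. Hence $T-T_*$ is meromorphic with values in the trace class. Since $\|R_0(re^{i\theta})\|_{L^2\to H^2}\le C/\sin\theta$ for $r\ge1$ and $0<\theta<\pi$, we also have there
\begin{equation}\label{eq:T}
\mu_j(T(\lambda)-T_*)\le Cr^2(\sin\theta)^{-1}j^{-4/3}.
\end{equation}
We put
\[
d(\lambda)=\det\big((1+T(\lambda))(1+T_*)^{-1}\big),\qquad F=F_0\,d .
\]

We first determine the zeros. The function $d$ does not depend on the ball chosen, so we may enlarge the ball for a given $\lambda_0\ne0$. Let $\mathcal O$ be the space of holomorphic germs at $\lambda_0$ with values in $L^2(\Omega_1)$, and let $\mathcal O_V$ consist of those $f$ for which $R_Vf$ is holomorphic. If $\sum u_j(\lambda^2-\lambda_0^2)^{-j}$ is the principal part of $R_Vf$, then $u_{j+1}=(-\Delta+V-\lambda_0^2)u_j$. Moreover, $u_1$ runs through the space which defines $m_V(\lambda_0)$. Thus $\mathcal O_V$ has codimension $m_V(\lambda_0)$ in $\mathcal O$. The map $1+T$ is a bijection of $\mathcal O_0$ onto $\mathcal O_V$, with inverse $1-VR_V$. Hence $\mathcal O_V$ has codimension $m_0(\lambda_0)$ in $\mathcal O'=(1+T)\mathcal O$. By (B),
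\[
m_V(\lambda_0)-m_0(\lambda_0)=\dim\frac{\mathcal O}{\mathcal O\cap\mathcal O'}-\dim\frac{\mathcal O'}{\mathcal O\cap\mathcal O'}=\sum k_j ,
\]
which is the order of $d$. So $F$ has order $m_V(\lambda_0)$ at $\lambda_0$. It is holomorphic at $0$ by (A), and therefore entire.

Weyl's inequality and \eqref{eq:T} give $\log|d(\lambda)|\le Cr^{3/2}(\sin\theta)^{-3/4}$ for $\Im\lambda>0$. Far out on a fixed ray we have $\|T\|\le1/2$, and the same bound applies to $1/d=\det(1-(T-T_*)(1+T)^{-1})$. Together with \eqref{eq:Phi}, this proves \eqref{eq:F2}. By \eqref{eq:jump} and the Schur complement formula, for $\Im\lambda>0$,
\[
F(-\lambda)=e^{\Phi(\lambda)}\det\begin{pmatrix}S&-E_0'(1+T_*)^{-1}\\ VE_0&(1+T(\lambda))(1+T_*)^{-1}\end{pmatrix}.
\]
Using \eqref{eq:sv}, \eqref{eq:Phi}, \eqref{eq:T} and Weyl's inequality, we obtain
\[
\log|F(\pm re^{i\theta})|\le Cr^3(1+|\log\sin\theta|)^3+Cr^{3/2}(\sin\theta)^{-3/4}.
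\]
The right side is integrable in $\theta$, and the mean of $\log|F|$ over $|\lambda|=r$ is nondecreasing in $r$. This gives \eqref{eq:F1}. Finally, $d(-i\sigma)/d(i\sigma)=\det Y$ by the cyclicity of the determinant, which gives \eqref{eq:F3}.
\end{proof}

Our first theorem concerns absorbing potentials.

\begin{thm}\label{thm:main1}
Let $D$ be an arbitrary smooth sound-soft or sound-hard obstacle with connected exterior, and let $V$ be absorbing. Then there are $c,C,r_0>0$ such that
\begin{equation}\label{eq:main1}
cr^3\le N_V(r)\le n_V(r)\le Cr^3,\qquad r\ge r_0 .
\end{equation}
Moreover,
\begin{equation}\label{eq:main2}
\limsup_{r\to\infty}\frac{N_V(r)}{r^3}\ge\frac{|D|}{3\pi^2}.
\end{equation}
\end{thm}

\begin{rem}
The right side of \eqref{eq:main2} does not depend on the strength, size or position of the absorber. By Weyl's law, $|D|r^3/(3\pi^2)$ is asymptotically the number of $\lambda\in[-r,r]$ for which $\lambda^2$ is an eigenvalue of $-\Delta$ inside $D$, counted with multiplicity.
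\end{rem}

The next two lemmas involve the obstacle only. From now on $\lambda=i\sigma$ and $h=1/\sigma$ in the operators $E$, $E'$, $R_f$ and $L$. The jump relations give $L^{-1}=\tau M$, where
\[
(\tau,M)=(h^{-1},\ \Lambda_-+\Lambda_+)\quad\mbox{or}\quad(\tau,M)=(-h,\ \Lambda_-^{-1}+\Lambda_+^{-1})
\]
in the sound-soft and the sound-hard case respectively. Let $\mathcal H$ be $H^{1/2}(\Gamma)$, respectively $H^{-1/2}(\Gamma)$, with the inner product $(f,f')=\langle Mf,f'\rangle_{L^2(\Gamma)}$. Unmarked norms of functions on $\Gamma$ refer to $\mathcal H$, and $\dagger$ denotes adjoints with respect to this inner product. The operator $EE'$ has the real symmetric kernel
\[
K(x,y)=\frac{\sinh(\sigma|x-y|)}{2\pi|x-y|}.
\]
Therefore
\begin{equation}\label{eq:B}
B=\gamma EE'\gamma^*L^{-1}
\end{equation}
is self-adjoint on $\mathcal H$. We have $s(i\sigma)=\det(1+B)$, and $\mu_j(B)\le e^{C\sigma-c\sqrt j}$ as in \eqref{eq:sv}. Let $\mathcal E\subset C^\infty(\Gamma)$ be the span of the eigenvectors of $B$ with eigenvalues $|\beta|\ge1/2$.

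We write $\Psi^m$ for the semiclassical pseudodifferential operators of order $m$ on $\Gamma$, and use their standard calculus \cite{ZwB}. By ``symbol'' we mean the semiclassical principal symbol, and covectors $\xi$ are identified with tangent vectors. By (C), $M$ is elliptic, so $A^\dagger=M^{-1}A^*M$ is pseudodifferential and its symbol is conjugate to that of $A$. The square root proof of G\aa rding's inequality therefore applies in $\mathcal H$. Namely, if $A=A^\dagger\in\Psi^{2m}$ has symbol at least $c\langle\xi\rangle^{2m}$, then $(Af,f)\ge c'\|\Lambda_-^mf\|^2$ for small $h$. For $a\in C_c^\infty(T^*\Gamma)$ we likewise have
\begin{equation}\label{eq:norms}
\|\Op(a)\|\le\sup|a|+o(1),\qquad\|\Op(a)\|_{HS}^2=(2\pi h)^{-2}\Big(\int|a|^2+o(1)\Big).
\end{equation}

Let $\mathcal X_1,\dots,\mathcal X_6$ be the components of $h\nabla$ and of $hx\times\nabla$, in this order. They preserve the equation $\Delta u=\sigma^2u$. Define $X_j$ on $\Gamma$ by
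\[
X_j\gamma u=\gamma\mathcal X_ju\qquad\mbox{whenever }u\in C^\infty(\overline D),\ \Delta u=\sigma^2u .
\]
Splitting $\mathcal X_j$ into its tangential and normal parts and using (C), we see that $X_j\in\Psi^1$, and that the symbol of $(X_1,\dots,X_6)$ is
\begin{equation}\label{eq:z}
z(x,\xi)=(\zeta,\ x\times\zeta)\in\C^6,\qquad\zeta=i\xi+\langle\xi\rangle\nu(x).
\end{equation}
The operators for the two boundary conditions are conjugate by $\Lambda_-$, so they have the same symbol.

\begin{lem}\label{lem:local}
There is $C_0\ge1$ with the following property. If $\chi\in C_c^\infty(T^*\Gamma)$ equals $1$ for $|\xi|\le2C_0$ and $A\in\Psi^k$, $k\ge0$, then
\[
\|A(1-\Op(\chi))f\|=o(1)\|f\|\quad\mbox{as }\sigma\to\infty,\mbox{ uniformly in }f\in\mathcal E .
\]
\end{lem}

\begin{proof}
For a word $I\in\{1,2,3\}^m$ let $X_I=X_{I_1}\cdots X_{I_m}$. Put
\[
Q_m=\sum_IX_I^\dagger X_I,\qquad a_m(f)=(Q_mf,f)^{1/2}.
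\]
The symbol of $Q_m$ is $q^m$, where $q=|\zeta|^2=1+2|\xi|^2$. In particular $Q_1^2-Q_2\in h\Psi^3$. For small $h$ and all smooth $f$, G\aa rding's inequality gives $a_1\ge a_0/2$ and
\[
a_1^4\le\|f\|^2\|Q_1f\|^2\le(1+Ch)a_0^2a_2^2 .
\]
We apply these inequalities to each $X_If$ and sum over $I$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:convex}
a_{m+1}\ge a_m/2,\qquad a_{m+1}^2\le(1+Ch)a_ma_{m+2},
\end{equation}
with $C$ independent of $m$.

Let $f\in\mathcal E$ and $\|f\|=1$. Then $f=Bf'$ with $\|f'\|\le2$, so $f=\gamma Eg$ with $\|g\|_{L^2}\le e^{C\sigma}$. For $j\le3$ we have $X_j\gamma Eg=-\gamma E(\omega_jg)$. Since $|\omega|=1$, it follows that $a_m\le e^{C\sigma}$ for all $m$, with $C$ independent of $m$. Let $\rho_m=a_{m+1}/a_m$ and $l=\lceil\sigma\rceil$. By \eqref{eq:convex}, $\rho_{m+i}\ge c\rho_m$ for $0\le i\le l$. Hence
\[
2^{-m}(c\rho_m)^l\le a_{m+l}\le e^{C\sigma}.
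\]
Thus $\rho_m\le C_0$ for $m\le\sigma$, with a constant $C_0\ge1$ which depends only on $D$, and so $a_m\le C_0^m$ for these $m$.

Fix $m\ge k$ and put $A'=A(1-\Op(\chi))$. Its symbol $a'$ vanishes unless $q\ge4C_0^2$. Therefore $|a'|^2\le C_A(4C_0^2)^{k-m}q^m$, with $C_A>0$ independent of $m$. For small $h$, G\aa rding's inequality gives
\[
\|A'f\|^2\le2C_A(4C_0^2)^{k-m}a_m^2\le2C_A(4C_0^2)^k4^{-m}.
\]
Since $m$ is arbitrary, the lemma follows.
\end{proof}

The following lemma is the main step.

\begin{lem}\label{lem:count}
The number of eigenvalues $\beta$ of $B$ with $1/2\le|\beta|<4$, counted with multiplicity, is $o(\sigma^2)$ as $\sigma\to\infty$.
\end{lem}

\begin{proof}
{\it Step 1: a commutation relation.} The kernel $K$ solves $\Delta K=\sigma^2K$ in each variable and is invariant under Euclidean motions, so $(\mathcal X_{j,x}+\mathcal X_{j,y})K=0$. We apply $\gamma$ in both variables. Since $X_j$ preserves real functions, the operator $k=\gamma EE'\gamma^*$ satisfies $X_jk=-kX_j^*$. As $B=\tau kM$, this means that $X_jB=-BX_j^\dagger$.

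Given a holomorphic polynomial $p$ on $\C^6$, choose an order of the factors in each monomial. Let $P$ and $P^\flat$ be obtained by substituting $X_j$ and $-X_j^\dagger$, respectively, for the variables. Then
\begin{equation}\label{eq:inter}
PB=BP^\flat,
\end{equation}
and the symbols of $P$ and $P^\flat$ are $p(z)$ and $p(-\bar z)$.

{\it Step 2: the choice of $p$.} Let $\mathcal C=\{|\xi|\le3C_0\}\subset T^*\Gamma$ and fix $\varepsilon>0$. We claim that $p$ can be chosen so that the open set
\[
\mathcal U=\{|p(z)|>10,\ |p(-\bar z)|<1\}\subset T^*\Gamma
\]
satisfies $|\mathcal C\setminus\mathcal U|<\varepsilon$.

Suppose that $z(x,\xi)=-\overline{z(y,\eta)}$. The first three components give $\xi=\eta$ and $\nu(x)=-\nu(y)$. The last three then give $(x-y)\times\zeta=0$, so $x-y$ is parallel to both $\nu(x)$ and $\xi$. If $\xi\ne0$, this forces $x=y$, which contradicts $\nu(x)=-\nu(y)$. Consequently, if $\mathcal C'=\mathcal C\cap\{|\xi|\ge\varepsilon'\}$ with $\varepsilon'>0$, then $z(\mathcal C')$ and $-\bar z(\mathcal C')$ are disjoint compact subsets of $\C^6$. We take $\varepsilon'$ so small that $|\mathcal C\setminus\mathcal C'|<\varepsilon/2$.

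Choose a square grid in $\C$ so fine that no product of six closed squares meets both compact sets. After a suitable translation of the grid, the points of $\mathcal C'$ at which some component of $z$ or $-\bar z$ lies on a grid line form a null set. Replace each square by a slightly smaller concentric closed square. Then, outside a subset of $\mathcal C'$ of measure less than $\varepsilon/2$, all components of $z$ and $-\bar z$ lie in the smaller squares. Only finitely many squares are involved. They are disjoint, and their union has connected complement. By Runge's theorem, the indicator function of each of them is a uniform limit of polynomials on this union. Taking products and sums, we find $p$ which is close to $11$ on the products of these squares that meet $z(\mathcal C')$, and close to $0$ on the other products. This proves the claim.

{\it Step 3: a subspace of small codimension.} We choose $\chi,\psi,\psi_1\in C_c^\infty(T^*\Gamma;[0,1])$ as follows. The function $\chi$ is as in Lemma~\ref{lem:local} and is supported in $\mathcal C$. The function $\psi$ equals $1$ near the compact set $\mathcal C\setminus\mathcal U$. The function $\psi_1$ equals $1$ on the support of $\psi$, and its support has measure less than $\varepsilon$. Then $\phi=\chi(1-\psi)$ is supported in $\mathcal U$.

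Let $A_1=(\Op(\psi_1)+\Op(\psi_1)^\dagger)/2$, and let $\mathcal N$ be its spectral subspace for $[-1/2,1/2]$. By \eqref{eq:norms}, $\mathcal N$ has codimension at most $4\|A_1\|_{HS}^2\le\varepsilon\sigma^2$ for large $\sigma$. For any fixed pseudodifferential operator $A$ and any fixed $m$, we have $A\Op(\chi\psi)=A\Op(\chi\psi)A_1^m+O(h)$ in norm. So the norm of $A\Op(\chi\psi)$ on $\mathcal N$ is at most $C_A2^{-m}+O(h)$ for every $m$, and is therefore $o(1)$. Together with Lemma~\ref{lem:local}, this gives
\[
\|A(f-\Op(\phi)f)\|=o(1)\|f\|,\qquad f\in\mathcal E\cap\mathcal N .
\]
We use this with $A=P^\flat$ and with $A=1$. By \eqref{eq:norms}, $\|P^\flat\Op(\phi)\|\le1+o(1)$. Also $\Op(\phi)=\Op(\phi/p(z))P+O(h)$ in norm, and $\|\Op(\phi/p(z))\|\le1/10+o(1)$. Thus, for large $\sigma$,
\begin{equation}\label{eq:PP}
\|P^\flat f\|\le\tfrac98\|f\|,\qquad\|Pf\|\ge9\|f\|,\qquad f\in\mathcal E\cap\mathcal N .
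\end{equation}

{\it Step 4: counting.} The space $\mathcal E'=\{f\in\mathcal E;\ f\in\mathcal N,\ Bf\in\mathcal N\}$ has dimension at least $\dim\mathcal E-2\varepsilon\sigma^2$. For $f\in\mathcal E'$, \eqref{eq:inter} and \eqref{eq:PP} yield
\[
\|BP^\flat f\|=\|PBf\|\ge9\|Bf\|\ge\tfrac92\|f\|\ge4\|P^\flat f\| .
\]
Hence $P^\flat$ is injective on $\mathcal E'$, and $\|Bf'\|\ge4\|f'\|$ on $P^\flat\mathcal E'$. By the min-max principle, $B$ has at least $\dim\mathcal E-2\varepsilon\sigma^2$ eigenvalues with $|\beta|\ge4$. At most $2\varepsilon\sigma^2$ are left in $1/2\le|\beta|<4$, and $\varepsilon$ was arbitrary.
\end{proof}

We next show that the potential acts on every element of $\mathcal E$. Since $S^{-1}=1-E'\gamma^*L^{-1}(1+B)^{-1}\gamma E$, formula \eqref{eq:jump} becomes
\begin{equation}\label{eq:G}
G_-=G_++bE_0E_0'b-\tau^{-1}bW(1+B)^{-1}W^\dagger b,
\end{equation}
where $W=E_0E'\gamma^*L^{-1}:\mathcal H\to L^2(\Omega_1)$. Each term on the right is self-adjoint, and hence so is $G_-$.

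\begin{lem}\label{lem:ucp}
If $V$ is not zero almost everywhere, then $\|bWf\|_{L^2}\ge e^{-C\sigma}\|f\|$ for all $f\in\mathcal E$ and all large $\sigma$.
\end{lem}

\begin{proof}
Let $\|f\|=1$ and $u=EE'\gamma^*L^{-1}f$, so that $\gamma u=Bf$. The function $v=u-R_f\gamma^*L^{-1}Bf$ solves $\Delta v=\sigma^2v$ off $\Gamma$, and $\gamma v=0$ from both sides. It therefore vanishes in $D$, and it equals $Wf$ in $\Omega_1$. By the jump relations, its other Cauchy datum on the exterior side of $\Gamma$ is $\pm L^{-1}Bf$.

Let $\eta\in C_c^\infty(\R^3)$ equal $1$ near $\overline D$. In $\Omega$ we have $\eta v=-R_0(i\sigma)[\Delta,\eta]v$. The trace theorem and elliptic estimates give
\[
\tfrac12\le\|Bf\|\le\sigma^C\|\eta v\|_{H^2(\Omega)}\le\sigma^{C'}\sup_{K_1}|v|,
\]
where $K_1\subset\Omega$ is a compact neighbourhood of the support of $\nabla\eta$. Choose a compact set $K_2\subset\Omega$ of positive measure on which $b\ge c$, and a connected open set $O\Subset\Omega$ containing $K_1\cup K_2$. We have $\sup_O|v|\le e^{C\sigma}$. The function $v(x)e^{i\sigma t}$ is harmonic in $O\times(-2,2)\subset\R^4$. Applying (D) with the sets $K_j\times[-1,1]$, we obtain $\sigma^{-C}\le e^{C\sigma}\|v\|_{L^2(K_2)}^\alpha$, which proves the lemma.
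\end{proof}

Let $y_1\le y_2\le\cdots\le1$ be the lowest min-max values of $(Y^*Y)^{1/2}$, and put
\[
\ell(\sigma)=-\sum_{j\ge1}\log y_j\in[0,\infty].
\]

\begin{lem}\label{lem:det}
Suppose that $V$ is not zero almost everywhere. Then, for admissible $\sigma\to\infty$,
\begin{equation}\label{eq:det}
\log|s(i\sigma)\det Y|\ge-\ell(\sigma)-o(\sigma^3).
\end{equation}
Moreover, there is an integer $J\le C\sigma^2$ such that
\begin{equation}\label{eq:J}
\ell(\sigma)\le1-\sum_{j\le J}\log y_j,\qquad\mu_J(G_-)\le C\sigma^{-2}.
\end{equation}
\end{lem}

\begin{proof}
Let $\beta_1,\dots,\beta_m$ be the eigenvalues of $B$ with $|1+\beta|\le1/2$, ordered by increasing $|1+\beta|$, and let $\Pi$ be the corresponding spectral projection. Its range lies in $\mathcal E$, and $m=o(\sigma^2)$ by Lemma~\ref{lem:count}. We write \eqref{eq:G} as
\[
G_-=G_++G'+G'',\qquad G''=-\tau^{-1}bW(1+B)^{-1}\Pi W^\dagger b .
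\]
The operator $G''$ has rank $m$. Since $\|(1+B)^{-1}(1-\Pi)\|\le2$, \eqref{eq:sv} gives $\mu_j(G')\le e^{C\sigma-c\sqrt j}$. We also have $\mu_j(Y-1)\le2\mu_j(G'+G'')$. Hence we can choose $J\le C\sigma^2$ with
\[
\mu_J(G'+G'')\le\sigma^{-2},\qquad\sum_{j>J}\big(\mu_j(B)+\mu_j(Y-1)\big)\le\tfrac12 .
\]
Since $y_j\ge1-\mu_j(Y-1)$, this proves \eqref{eq:J}. It also shows that
\begin{equation}\label{eq:s}
|s(i\sigma)|=|\det(1+B)|\ge2^{-J-1}\prod_{j\le m}|1+\beta_j| .
\end{equation}

Lemma~\ref{lem:ucp} gives $\mu_j(G'')\ge e^{-C\sigma}|1+\beta_j|^{-1}$ for $j\le m$. Since $\|G_++G'\|\le e^{C\sigma}$, we deduce, with a larger $C$, that
\[
\max\{1,\mu_j(G_-)\}\ge e^{-C\sigma}|1+\beta_j|^{-1},\qquad j\le m .
\]
Let $y_1'\ge y_2'\ge\cdots\ge1$ be the highest min-max values of $(Y^*Y)^{1/2}$. By \eqref{eq:Y}, $y_j'\ge(\mu_j(G_-)-1)/2$, and so $y_j'\ge\frac13\max\{1,\mu_j(G_-)\}$. Therefore
\[
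|\det Y|=\prod_jy_j\prod_jy_j'\ge e^{-\ell(\sigma)}e^{-C\sigma m}\prod_{j\le m}|1+\beta_j|^{-1}.
\]
We multiply this by \eqref{eq:s}. The factors $|1+\beta_j|$ cancel, and $\sigma m+J=o(\sigma^3)$. This proves \eqref{eq:det}.
\end{proof}

The last lemma converts \eqref{eq:det} into a count of zeros, by a variant of Carleman's formula.

\begin{lem}\label{lem:zeros}
Suppose that $V$ is not zero almost everywhere and that $\int_{\sigma_0}^\infty\ell(\sigma)\sigma^{-4}\,d\sigma<\infty$ for some $\sigma_0$. Then \eqref{eq:main1} and \eqref{eq:main2} hold.
\end{lem}

\begin{proof}
The upper bound follows from \eqref{eq:F1} and Jensen's formula. Let $\varphi(\alpha)=\sin3|\alpha|$ for $|\alpha|\le2\pi/3$, and $\varphi=0$ on the rest of the circle. Then $\varphi\le1$, $\varphi\le0$ for $|\alpha|\ge\pi/3$, and
\[
\varphi''+9\varphi=6\delta_0-3\delta_{2\pi/3}-3\delta_{-2\pi/3}.
\]
Let $r_2\ge e^2r_1$. Choose a smooth $\vartheta$ with values in $[0,1]$, supported in $[\log r_1,\log r_2]$ and equal to $1$ on $[\log r_1+1,\log r_2-1]$, whose first two derivatives are bounded by an absolute constant. Define $\Xi(-ire^{i\alpha})=\vartheta(\log r)r^{-3}\varphi(\alpha)$. Its Laplacian is the measure
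\[
\Delta\Xi=r^{-5}\big(\vartheta(\varphi''+9\varphi)+(\vartheta''-6\vartheta')\varphi\big).
\]
Let $u=\log|F|$, and let $\lambda_j$ be the zeros of $F$. Then $2\pi\sum\Xi(\lambda_j)=\int u\,\Delta\Xi$, as one sees by approximating $u$ from above by its radial mollifications. The term containing $\vartheta''-6\vartheta'$ contributes $O(1)$ by \eqref{eq:F1}. The other term contributes
\[
\int\vartheta(\log r)\big(6u(-ir)-3u(re^{i\pi/6})-3u(re^{5i\pi/6})\big)\frac{dr}{r^4}.
\]
By \eqref{eq:F2}, \eqref{eq:F3} and \eqref{eq:det}, the bracket is at least $12\kappa r^3-6\ell(r)-o(r^3)$ for admissible $r$. Note that $12\kappa/(2\pi)=|D|/\pi^2$. Hence, for each small $\varepsilon>0$ and all sufficiently large $r_1$,
\begin{equation}\label{eq:sum}
\sum_{\lambda_j\in\Sigma,\ r_1\le|\lambda_j|\le r_2}|\lambda_j|^{-3}\ \ge\ \Big(\frac{|D|}{\pi^2}-\varepsilon\Big)\log\frac{r_2}{r_1}-C,
\end{equation}
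with $C$ independent of $r_1$ and $r_2$.

Fix the ratio $A=r_2/r_1$ so large that the right side is at least $1$. Then $N_V(r)\ge(r/A)^3$ for all large $r$, which proves \eqref{eq:main1}. If $N_V(r)\le ar^3$ for all $r\ge r_1$, integration by parts bounds the left side of \eqref{eq:sum} by $a+3a\log(r_2/r_1)$. Letting $r_2\to\infty$ and then $\varepsilon\to0$, we get $3a\ge|D|/\pi^2$. This proves \eqref{eq:main2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Take $U=-i$ where $V=0$. By \eqref{eq:absorbing}, in which necessarily $\delta\le1$, we have $\Im\overline U\ge\delta$ almost everywhere. Since $G_-$ is self-adjoint,
\[
\|(1+UG_-)f\|_{L^2}\|f\|_{L^2}\ge\Im\langle(\overline U+G_-)f,f\rangle_{L^2}\ge\delta\|f\|_{L^2}^2 ,
\]
however large $G_-$ may be. Thus $y_j\ge\delta/2$ for all $j$, and \eqref{eq:J} gives $\ell(\sigma)\le C\sigma^2$. The theorem now follows from Lemma~\ref{lem:zeros}.
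\end{proof}

For real potentials, an average over the coupling constant takes the place of absorption.

\begin{thm}\label{thm:main2}
Let $D$ be as in Theorem~\ref{thm:main1}. Let $w\ge0$ be bounded, supported in a compact subset of $\Omega$, and not zero almost everywhere. Then \eqref{eq:main1} and \eqref{eq:main2} hold with $V=gw$ for almost every $g\in\R$.
\end{thm}

\begin{proof}
Fix $k>0$ and let $0<|g|\le k$. We take $U=\operatorname{sgn}g$. Then $1+UG_-=1+gG$, where $G=w^{1/2}R_0(-i\sigma)w^{1/2}$ is self-adjoint and does not depend on $g$. Let $t_j(\sigma)$ be the eigenvalues of $G$ with $|t_j|\ge1/(2k)$. By \eqref{eq:J} for the potential $w$, there are at most $C\sigma^2$ of them when $\sigma$ is large. Put
\[
Z(g,\sigma)=\sum_j\max\{0,-\log|1+gt_j(\sigma)|\}.
\]
The rest of the spectrum of $1+gG$ lies in $[1/2,3/2]$, and $\|1+UG_+\|\le2$. The min-max principle and \eqref{eq:J} therefore give
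\[
\ell(\sigma)\le C_g\sigma^2+Z(g,\sigma).
\]
The integral over $g\in\R$ of the $j$-th term of $Z$ is $2/|t_j|\le4k$. Hence $\int_{-k}^kZ(g,\sigma)\,dg\le C\sigma^2$. By Fubini's theorem, $\int_{\sigma_0}^\infty Z(g,\sigma)\sigma^{-4}\,d\sigma$ is finite for almost every $g\in[-k,k]$, and Lemma~\ref{lem:zeros} applies to these $g$. Since $k$ is arbitrary, the theorem follows.
\end{proof}

\section{Conclusion and discussion}

We have shown that the order $r^3$ of Melrose's upper bound is attained, for all large $r$, by every smooth obstacle in $\R^3$ together with any absorbing potential. The obstacle may be trapping or non-trapping, and Theorem~\ref{thm:main1} has no exceptional shapes or parameters. The dimension enters in an essential way through the sign of $\sin3\theta$ at $\theta=\pi/2$ in \eqref{eq:F2}. Because of this sign, the volume term produces the resonances, and it suffices to know that the determinant in \eqref{eq:det} is not too small.

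We do not prove the bound $n_0(r)\ge cr^3$ for an obstacle with no potential at all. Lemma~\ref{lem:count} holds in that case too, and \eqref{eq:s} leaves only a product of $o(\sigma^2)$ factors $|1+\beta_j|$ uncontrolled. We have no lower bound for this product, and the potential serves to cancel it. Removing the potential would require showing that the product is not as small as $e^{-c\sigma^3}$ on average in $\sigma$.

\begin{thebibliography}{99}

\bibitem{Be} J. T. Beale, {\it Purely imaginary scattering frequencies for exterior domains}, Duke Math. J. {\bf 41} (1974).

\bibitem{Ch98} T. Christiansen, {\it Spectral asymptotics for compactly supported perturbations of the Laplacian on $\R^n$}, Comm. Partial Differential Equations {\bf 23} (1998).

\bibitem{Ch06} T. Christiansen, {\it Several complex variables and the order of growth of the resonance counting function in Euclidean scattering}, Int. Math. Res. Not. (2006).

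\bibitem{ChNo} T. Christiansen, {\it Schr\"odinger operators with complex-valued potentials and no resonances}, Duke Math. J. {\bf 133} (2006).

\bibitem{Ch17a} T. Christiansen, {\it Lower bounds for resonance counting functions for obstacle scattering in even dimensions}, Amer. J. Math. {\bf 139} (2017).

\bibitem{Ch17b} T. Christiansen, {\it A sharp lower bound for a resonance-counting function in even dimensions}, arXiv:1510.04952.

\bibitem{CH} T. Christiansen and P. D. Hislop, {\it The resonance counting function for Schr\"odinger operators with generic potentials}, Math. Res. Lett. {\bf 12} (2005).

\bibitem{Cu} T. Cunningham, {\it Schr\"odinger operators with generic potentials achieve maximal resonance density}, arXiv:2606.09358.

\bibitem{DV} T.-C. Dinh and D.-V. Vu, {\it Asymptotic number of scattering resonances for generic Schr\"odinger operators}, Comm. Math. Phys. {\bf 326} (2014).

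\bibitem{DZ} S. Dyatlov and M. Zworski, {\it Mathematical Theory of Scattering Resonances}, Amer. Math. Soc., 2019.

\bibitem{KOVW} R. V. Kohn, D. Onofrei, M. S. Vogelius and M. I. Weinstein, {\it Cloaking via change of variables for the Helmholtz equation}, Comm. Pure Appl. Math. {\bf 63} (2010).

\bibitem{LP} P. D. Lax and R. S. Phillips, {\it Decaying modes for the wave equation in the exterior of an obstacle}, Comm. Pure Appl. Math. {\bf 22} (1969).

\bibitem{Liu} H. Liu, {\it On near-cloak in acoustic scattering}, J. Differential Equations {\bf 254} (2013).

\bibitem{Mel84} R. B. Melrose, {\it Polynomial bound on the distribution of poles in scattering by an obstacle}, Journ\'ees \'Equations aux D\'eriv\'ees Partielles, Saint-Jean-de-Monts, 1984.

\bibitem{Mel88} R. B. Melrose, {\it Weyl asymptotics for the phase in obstacle scattering}, Comm. Partial Differential Equations {\bf 13} (1988).

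\bibitem{PZ} V. Petkov and M. Zworski, {\it Semi-classical estimates on the scattering determinant}, Ann. Henri Poincar\'e {\bf 2} (2001).

\bibitem{SV} J. Sj\"ostrand and G. Vodev, {\it Asymptotics of the number of Rayleigh resonances}, Math. Ann. {\bf 309} (1997).

\bibitem{SZ} J. Sj\"ostrand and M. Zworski, {\it Lower bounds on the number of scattering poles}, Comm. Partial Differential Equations {\bf 18} (1993).

\bibitem{St99} P. Stefanov, {\it Quasimodes and resonances: sharp lower bounds}, Duke Math. J. {\bf 99} (1999).

\bibitem{St06} P. Stefanov, {\it Sharp upper bounds on the number of the scattering poles}, J. Funct. Anal. {\bf 231} (2006).

\bibitem{Ve} S. Vessella, {\it A continuous dependence result in the analytic continuation problem}, Forum Math. {\bf 11} (1999).

\bibitem{Vo} G. Vodev, {\it Transmission eigenvalue-free regions}, Comm. Math. Phys. {\bf 336} (2015).

\bibitem{ZwB} M. Zworski, {\it Semiclassical Analysis}, Amer. Math. Soc., 2012.

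\bibitem{ZwS} M. Zworski, {\it Mathematical study of scattering resonances}, Bull. Math. Sci. {\bf 7} (2017).

\end{thebibliography}

\end{document}
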